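\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lb}{\underline{L}}

\begin{document}
\title[Scattering for the radial conformal wave equation]{A short proof of scattering for the radial conformal nonlinear wave equation in a critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dodson's theorem that radial solutions of the defocusing conformal wave equation in dimensions $d \geq 4$, with data in a critical Besov space, scatter and obey a polynomial spacetime bound. A single identity in the variables $(t,r)$ estimates the scattering norm directly, so neither the conformal energy nor pointwise decay in time is needed. The argument also yields the same polynomial bound for all radial data in $\dot H^{1/2} \times \dot H^{-1/2}$.
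\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the Cauchy problem
\begin{equation}\label{nlw}
u_{tt} - \Delta u + |u|^{\frac{4}{d-1}} u = 0, \qquad (u,u_t)|_{t=0} = (u_0,u_1), \qquad x \in \R^d,
\end{equation}
with large radial data. We give a new proof of the main theorem of \cite{Dod22}.

\begin{theorem}[Dodson]\label{main}
Let $d \geq 4$, and let $u_0,u_1$ be radial with
\begin{equation}\label{A}
A = \|u_0\|_{B_{1,1}^{\frac{d+1}{2}}} + \|u_1\|_{B_{1,1}^{\frac{d-1}{2}}} < \infty.
\end{equation}
Then the solution of \eqref{nlw} exists for all time, scatters in both time directions, and satisfies
\begin{equation}\label{bound}
\|u\|_{L_{t,x}^{\frac{2(d+1)}{d-1}}(\R \times \R^d)} \lesssim_d A + A^{\frac{d-1}{d-3}}.
\end{equation}
\end{theorem}

Here $\|g\|_{B_{1,1}^s} = \sum_{j \in \mathbb Z} 2^{js} \|P_j g\|_{L^1}$, where $g = \sum_j P_j g$ is a radial Littlewood--Paley decomposition. Both sides of \eqref{bound} are unchanged by the symmetry $u \mapsto \lambda^{\frac{d-1}{2}} u(\lambda t, \lambda x)$ of \eqref{nlw}. So is the norm of the data in $\cH = \dot H^{1/2} \times \dot H^{-1/2}$, and Bernstein's inequality gives $\|(u_0,u_1)\|_{\cH} \lesssim A$.\medskip

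The local theory in $\cH$ is due to Lindblad and Sogge \cite{LS95}, and scattering for large data of finite conformal energy goes back to Strauss \cite{Str68}. Radial data in the critical Besov space were treated in \cite{Dod19} for $d=3$ and in \cite{MYZ20} for $d=5$, without polynomial bounds.

The proof of Theorem \ref{main} in \cite{Dod22} writes $u = v + w$, where $w$ is the free wave with data $(u_0,u_1)$, and follows the growth of the conformal energy of $v$. That energy controls the potential energy at a fixed time, so its differential inequality has to be integrated twice to reach the scattering norm. Also, the error terms carry the weight $t + |x|$, which calls for both the dispersive estimate and the radial Sobolev inequality.

We keep the decomposition $u = v+w$ of \cite{Dod22}, as well as its use of radial decay and H\"older's inequality on the error. In place of the conformal energy we multiply the equation for $r^{\frac{d-1}{2}} v$ by $r(\partial_t + \partial_r)(r^{\frac{d-1}{2}} v)$, where $r=|x|$. The resulting identity \eqref{identity} takes two applications of the product rule, and the scattering norm is one of its bulk terms. There is no stress-energy computation, no differential inequality, and no weight in $t$.

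The multipliers $r^\gamma(\partial_t + \partial_r)$ were introduced by Dafermos and Rodnianski \cite{DR10}. Yang \cite{Yan19} applied them to defocusing equations with data of finite weighted energy, and \eqref{identity} is the radial, $\gamma = 1$ case of the computation in Section 4 of his paper. Shen \cite{She19} has related weighted Morawetz estimates. Our observation is that the scale-invariant choice $\gamma = 1$, applied to $v$ rather than to $u$, proves Theorem \ref{main}.\medskip

Since no decay of $w$ in time is used, the Besov hypothesis can be relaxed.

\begin{theorem}\label{sobolev}
Theorem \ref{main} holds for all radial $(u_0,u_1) \in \cH$, with $A = \|(u_0,u_1)\|_{\cH}$.
\end{theorem}

Scattering for radial data in $\cH$ was proved in \cite{Dod21} for $d=3$ and in \cite{Dod23} for $d \geq 4$. The latter paper combines the conformal energy with Morawetz and local energy estimates and a profile decomposition, and its bound is an unspecified function of the size of the data. We have not seen the explicit bound of Theorem \ref{sobolev} in the literature.

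Sections \ref{s2}--\ref{s4} prove Theorem \ref{main}. Section \ref{s5} supplies the one further linear estimate needed for Theorem \ref{sobolev}.

\begin{remark}
Let $S(t)$ be the free wave group on $\cH$. A solution on an interval $I$ is a function with $(u,u_t) \in C(I;\cH)$ that lies in $L_{t,x}^{\frac{2(d+1)}{d-1}}$ on compact subintervals and satisfies Duhamel's formula. It scatters if $S(-t)(u(t),u_t(t))$ has limits in $\cH$ as $t \to \pm\infty$. We write the proof for real $u$. For complex $u$, conjugate the multiplier in Section \ref{s3} and take real parts.
\end{remark}

\section{Strichartz estimates and the local theory}\label{s2}
From now on $d \geq 4$, $\Box = \partial_t^2 - \Delta$, and
\begin{equation}\label{exponents}
a = \frac{d-1}{2}, \qquad p = \frac{d+3}{d-1}, \qquad q = p+1 = \frac{2(d+1)}{d-1}, \qquad m = \frac{2(d+1)}{d-3}.
\end{equation}
The nonlinearity is $f(u) = |u|^{p-1}u$, and the exponent dual to $q$ is $q' = q/p$. We write $\|\cdot\|_s$ for the $L^s_{t,x}$ norm over the time interval under discussion. Implicit constants depend only on $d$.

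We use the Strichartz estimate \cite{Str77}, \cite{GV95} in the following form. If $\Box u = G$ on an interval containing $0$, with data $(u_0,u_1)$, then
\begin{equation}\label{strichartz}
\|u\|_q + \big\| |\nabla|^{-1} u_t \big\|_q + \sup_t \|(u,u_t)(t)\|_{\cH} \lesssim \|(u_0,u_1)\|_{\cH} + \|G\|_{q'}.
\end{equation}
It gives the standard local theory, which we state forward in time.

\begin{proposition}\label{local}
Data $(u_0,u_1) \in \cH$ determine a unique solution $u$ of \eqref{nlw} on a maximal interval $[0,T_+)$, and $u$ is radial if the data are. Let $0<T<T_+$.
\begin{enumerate}
\item[(i)] If $u \in L^q([0,T_+) \times \R^d)$, then $T_+ = \infty$ and $u$ scatters forward in time.
\item[(ii)] The solution map is defined and Lipschitz from a neighborhood of $(u_0,u_1)$ in $\cH$ to $L^q([0,T] \times \R^d)$.
\item[(iii)] If $u_0,u_1 \in C_c^\infty$, then on $[0,T] \times \R^d$ the solution has bounded support and $\nabla_{t,x} u \in L^q$.
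\end{enumerate}
\end{proposition}

\begin{proof}
Existence, uniqueness and (ii) come from the contraction argument of \cite{LS95}. It uses \eqref{strichartz} and
\[
\|f(u) - f(\tilde u)\|_{q'} \lesssim (\|u\|_q + \|\tilde u\|_q)^{p-1} \|u - \tilde u\|_q
\]
on finitely many intervals where $\|u\|_q$ is small. Uniqueness preserves radial symmetry.

In (i) we have $f(u) \in L^{q'}$, so by \eqref{strichartz}, $S(-t)(u,u_t)(t)$ converges in $\cH$ as $t \nearrow T_+$. If $T_+$ were finite the solution could be continued, so $T_+ = \infty$ and $u$ scatters.

In (iii) the support is bounded by finite speed of propagation. Applying (ii) to spatial translates of the data bounds the difference quotients of $u$ in $L^q$. Hence $\nabla u \in L^q$ and $\nabla f(u) \in L^{q'}$. Then \eqref{strichartz} for $\nabla u$, together with the $L^q$ boundedness of the Riesz transforms, gives $u_t \in L^q$.
\end{proof}

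The next lemma contains all the bounds that we need on the free wave.

\begin{lemma}\label{free}
Let $\Box w = 0$ with radial data $u_0,u_1 \in C_c^\infty$, and define $A$ by \eqref{A}. Then on $\R \times \R^d$,
\begin{equation}\label{freebound}
\|w\|_q + \big\| |x| w \big\|_m \lesssim A.
\end{equation}
\end{lemma}

\begin{proof}
The first term is bounded by \eqref{strichartz}. The surface measure $\sigma$ of the unit sphere satisfies $|\hat\sigma(y)| \lesssim |y|^{-a}$. Since $w(t)$ is radial, $w(t,x) = c \int \hat\sigma(|x|\xi) \hat w(t,\xi)\,d\xi$. This gives the radial Sobolev inequality
\[
|x|^a |w(t,x)| \lesssim \int |\xi|^{-a} \big( |\hat u_0| + |\xi|^{-1} |\hat u_1| \big)\,d\xi \lesssim \sum_j 2^{j(d-a)} \big( \|P_j u_0\|_{L^1} + 2^{-j} \|P_j u_1\|_{L^1} \big) = A.
\]
As $a(m-q) = m$, we have $(|x||w|)^m = (|x|^a|w|)^{m-q} |w|^q \lesssim A^{m-q}|w|^q$. Now integrate.
\end{proof}

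\section{The $r$-weighted energy}\label{s3}

\begin{lemma}\label{key}
Let $v \in W^{1,q}((-\infty,T) \times \R^d)$ be radial, have bounded support, and vanish for $t<0$. If $F = \Box v + f(v)$ belongs to $L^{q'}$, then
\begin{equation}\label{keybound}
\|v\|_q^q \leq \frac{q}{2} \big\| |x| F \big\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $v$ is smooth up to $t = T$. Put $\psi = r^a v$, $L = \partial_t + \partial_r$ and $\Lb = \partial_t - \partial_r$. Because $a(p-1) = 2$, the equation for $v$ becomes
\begin{equation}\label{oned}
\Lb L \psi + \frac{V'(\psi)}{r^2} = r^a F, \qquad V(\psi) = \frac{a(a-1)}{2} \psi^2 + \frac{1}{q} |\psi|^q \geq 0.
\end{equation}
Multiply by $r L\psi$. Since $Lr = 1$ and $\Lb r = -1$,
\begin{equation}\label{identity}
\Lb \Big( \frac{r (L\psi)^2}{2} \Big) + L \Big( \frac{V(\psi)}{r} \Big) + \frac{(L\psi)^2}{2} + \frac{V(\psi)}{r^2} = r^{a+1} F \, L\psi.
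\end{equation}
Integrate over $0<t<T$, $r>0$ with respect to $dr\,dt$. The quantities $r(L\psi)^2$ and $V(\psi)/r$ vanish at $t=0$ and for large $r$, are $O(r^{d-2})$ as $r \to 0$, and are nonnegative at $t=T$. So the first two terms have nonnegative integrals and may be dropped. Moreover,
\[
\frac{V(\psi)}{r^2} \geq \frac{1}{q} |v|^q r^{d-1}, \qquad r L\psi = r^a Xv, \quad \text{where} \quad Xv = |x| v_t + x \cdot \nabla v + a v.
\]
Therefore
\begin{equation}\label{integrated}
\frac12 \Big\| \frac{Xv}{|x|} \Big\|_2^2 + \frac1q \|v\|_q^q \leq \int_0^T \int_{\R^d} F \, Xv \,dx\,dt.
\end{equation}

For general $v$, let $v_\epsilon$ be its convolution with a spacetime mollifier that is radial in $x$ and supported in $\{0<t<\epsilon,\ |x|<\epsilon\}$. Then \eqref{integrated} applies to $v_\epsilon$. As $\epsilon \to 0$ we have $v_\epsilon \to v$ and $Xv_\epsilon \to Xv$ in $L^q$, while $\Box v_\epsilon + f(v_\epsilon) \to F$ in $L^{q'}$. By Fatou's lemma, \eqref{integrated} holds for $v$, and both of its sides are finite.

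Finally, insert $F\,Xv \leq \frac12 |x|^2 F^2 + \frac12 |x|^{-2} (Xv)^2$ in \eqref{integrated} to get \eqref{keybound}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<T<T_+$, take all norms over $[0,T] \times \R^d$, and assume for now that $u_0,u_1 \in C_c^\infty$. Let $w$ be the free wave with these data and let $v = u - w$. Then $v$ has zero Cauchy data and
\[
\Box v + f(v) = F, \qquad F = f(v) - f(v+w), \qquad |F| \lesssim (|v| + |w|)^{p-1} |w|.
\]
By Proposition \ref{local}(iii), Lemma \ref{key} applies to $v$ extended by zero to $t<0$. Since $\frac{p-1}{q} + \frac1m = \frac12$, H\"older's inequality and Lemma \ref{free} give
\begin{equation}\label{close}
\|v\|_q^q \lesssim \big\| |x| F \big\|_2^2 \lesssim (\|v\|_q + \|w\|_q)^{2(p-1)} \big\| |x| w \big\|_m^2 \lesssim (\|v\|_q + A)^{2(p-1)} A^2.
\end{equation}
The norm $\|v\|_q$ is finite, and $q - 2(p-1) = \frac{2(d-3)}{d-1} > 0$. So either $\|v\|_q \leq A$, or \eqref{close} gives $\|v\|_q \lesssim A^{\frac{d-1}{d-3}}$. In both cases
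\begin{equation}\label{apriori}
\|u\|_{L^q([0,T] \times \R^d)} \lesssim A + A^{\frac{d-1}{d-3}}.
\end{equation}

For $s>0$, a radial $g \in B_{1,1}^s$ is a limit in that space of radial $C_c^\infty$ functions. Indeed, a finite sum of the $P_j g$ is smooth and lies in $W^{k,1} \subset B_{1,1}^s$ for integers $k>s$, and its radial cutoffs converge to it in $W^{k,1}$. The Besov norms in \eqref{A} control the $\cH$ norm, so Proposition \ref{local}(ii) extends \eqref{apriori} to all data in the theorem.

Now let $T \nearrow T_+$. By Proposition \ref{local}(i), $T_+ = \infty$ and $u$ scatters forward in time. The same argument for $u(-t,x)$ covers negative times and gives \eqref{bound}.
\end{proof}

\section{Proof of Theorem \ref{sobolev}}\label{s5}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Let $A = \|(u_0,u_1)\|_{\cH}$. Radial $C_c^\infty$ data are dense among radial data in $\cH$, and Section \ref{s4} used the size of the data only through \eqref{freebound}. By \eqref{strichartz} we still have $\|w\|_q \lesssim A$. So it suffices to show that $\| |x| w \|_m \lesssim A$ for radial $C_c^\infty$ data. This is a case of the weighted Strichartz estimates in \cite{FW11} (see also \cite{Hid07}), and we include a direct proof.

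Fix $x \neq 0$ and set $h(t) = |x|^a w(t,x)$. In polar coordinates, Fourier inversion reads
\[
h(t) = c \int_{\R} e^{it\tau} \, |x|^a \hat\sigma(\tau x) \Big( \hat u_0(|\tau|) + \frac{\hat u_1(|\tau|)}{i\tau} \Big) |\tau|^{d-1} \,d\tau.
\]
Since $|x|^a |\hat\sigma(\tau x)| \lesssim |\tau|^{-a}$, it follows that
\[
\|h\|_{\dot H^{1/2}(\R)}^2 \lesssim \int_0^\infty \big( \rho |\hat u_0(\rho)|^2 + \rho^{-1} |\hat u_1(\rho)|^2 \big) \rho^{d-1} \,d\rho \lesssim A^2.
\]
Split $h$ smoothly at frequency $N$. Bernstein's inequality for the low frequencies, and the embedding $\dot H^{\frac12 - \frac1m}(\R) \subset L^m(\R)$ for the high ones, give
\[
\|h\|_{L^m(\R)} \lesssim N^{\frac1q - \frac1m} \|h\|_{L^q(\R)} + N^{-\frac1m} A.
\]
For $h \neq 0$, the choice $N = (A/\|h\|_{L^q})^q$ yields $\|h\|_{L^m}^m \lesssim A^{m-q} \|h\|_{L^q}^q$. Because $a(m-q) = m$, this says that
\[
\int_{\R} \big( |x| |w(t,x)| \big)^m \,dt \lesssim A^{m-q} \int_{\R} |w(t,x)|^q \,dt.
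\]
Integrating in $x$ and using $\|w\|_q \lesssim A$ finishes the proof.
\end{proof}

\end{document}
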